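\documentclass[11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Arr{\mathcal{A}}
\newcommand\Brr{\mathcal{B}}
\newcommand\Topes{\mathcal{T}}
\newcommand\inner[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Inscribed topes]{Inscribed Topes: Vertex-transitive zonotopes, posets of
regions, and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

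\begin{document}

\begin{abstract}
A zonotope is \emph{combinatorially vertex-transitive} if the automorphisms of
its face lattice act transitively on the vertices. We prove that in every
dimension these zonotopes are, up to combinatorial equivalence, the
permutahedra of finite reflection groups. More generally, a real hyperplane
arrangement is combinatorially a reflection arrangement as soon as the rank
generating function of its poset of regions is independent of the base region.
We also give a sharp lower bound on the variance of the distance between two
regions. Among simplicial arrangements, only those of reflection type attain
it. The proofs inscribe the topes into a quadric that is defined by the tope
graph, and they extend to all oriented matroids with a simplicial tope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex polytope is \Def{vertex-transitive} if its isometries act transitively
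on its vertices. It is \Def{combinatorially vertex-transitive} if the
automorphisms of its face lattice do. Every $3$-polytope has a realization that
displays all of its combinatorial symmetries~\cite{Mani}, but from dimension
four on this fails~\cite{BEK}. Winter~\cite{Winter} proved that the
vertex-transitive zonotopes are permutahedra of finite reflection groups. His
argument is metric and leaves the combinatorial problem open: \emph{which
zonotopes are combinatorially vertex-transitive?} Graphs of zonotopes are
partial cubes, that is, isometric subgraphs of hypercubes. The question is thus
the zonotopal case of the problem of classifying vertex-transitive partial
cubes. That problem has been solved for distance-regular
graphs~\cite{Weichsel} and, by Marc~\cite{MarcCubic}, for cubic graphs, which
takes care of $3$-dimensional zonotopes. Marc~\cite{MarcMirror} also classified
the mirror graphs of Bre\v{s}ar, Klav\v{z}ar, Lipovec, and Mohar~\cite{BKLM}, in
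which every class of parallel edges is assumed to be flipped by an
automorphism. To our knowledge, the question has remained open in all
dimensions $d\ge4$. In this paper we answer it.

Let $\Arr=\{H_1,\dots,H_n\}$ be an essential arrangement of distinct linear
hyperplanes $H_i=z_i^\perp$ in $\R^d$. Its \Def{tope graph} has the regions of
$\Arr$ as nodes, and two regions are adjacent if they share a wall. This is the
graph of the zonotope $Z=\sum_i[-z_i,z_i]$. The distance $\delta(R,R')$ in the
tope graph is the number of hyperplanes that separate $R$ from $R'$, and
\[
    P_R(q) \ = \ \sum_{R'} q^{\delta(R,R')}
\]
is the rank generating function of the poset of regions with base region
$R$; see~\cite{Edelman,BEZ}. For the reflection arrangement of a finite reflection
group $W$, this is the Poincar\'e polynomial of $W$, whichever region is
chosen. We say that $\Arr$ is of \Def{reflection type} if its fan is
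combinatorially isomorphic to the fan of a reflection arrangement. The
hyperplanes that contain a codimension-$2$ flat $L$ cut $\R^d$ into cones, which
we call the \Def{wedges} at $L$.

\begin{thm}\label{thm:main}
    For an essential arrangement $\Arr$ in $\R^d$ the following are equivalent:
    \begin{enumerate}[\rm (i)]
        \item $\Arr$ is of reflection type;
        \item The tope graph of $\Arr$ is vertex-transitive;
        \item The polynomial $P_R(q)$ does not depend on the region $R$;
        \item The number of walls of $R$ and the sum
            $\sum_{R'}\delta(R,R')^2$ do not depend on $R$;
        \item $\Arr$ is simplicial and, for every codimension-$2$ flat $L$, all
            wedges at $L$ contain the same number of regions.
    \end{enumerate}
\end{thm}

Note that conditions (iii) and (iv) do not presuppose a single symmetry. The
equivalence of (i) and (ii) is the classification asked for above.

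\begin{cor}\label{cor:zonotopes}
    A zonotope is combinatorially vertex-transitive if and only if it is
    combinatorially equivalent to the permutahedron of a finite reflection
    group.
\end{cor}

Among simplicial arrangements, those of reflection type can even be recognized
by one number. Write $m(L)$ for the number of hyperplanes that contain a
codimension-$2$ flat $L$. Then $b_2=\sum_L(m(L)-1)$ is the coefficient of
$t^{d-2}$ in the characteristic polynomial of $\Arr$. Let $\Var(\Arr)$ be the
variance of $\delta(R,R')$ for independent and uniformly distributed regions $R$
and $R'$.

\begin{thm}\label{thm:variance}
    Every essential arrangement of $n$ hyperplanes satisfies
    \[
        \Var(\Arr) \ \ge \ \tfrac{1}{12}\,(n^2+2n-2b_2)\,.
    \]
    If $\Arr$ is simplicial or of rank $3$, then equality holds if and only if
    $\Arr$ is of reflection type.
\end{thm}

Realizability enters the proof of Theorem~\ref{thm:main} only through the
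existence of one simplicial region. Las Vergnas~\cite{LasVergnas} conjectured
that every oriented matroid has such a region.

\begin{thm}\label{thm:OM}
    Conditions {\rm (i)--(v)} are equivalent for every simple oriented matroid
    with at least one simplicial tope. In particular, if such an oriented
    matroid has a vertex-transitive tope graph, then it is realized by a
    reflection arrangement.
\end{thm}

Our approach comes from the work of Manecke and Sanyal~\cite{MS} on inscribed
zonotopes. They observed that whether the vertices of a zonotope lie on a given
quadric is decided on the edges, and that the edge conditions break up into one
skew-symmetric linear system for each codimension-$2$ flat. The resulting
restrictions on angles then govern the shape of the regions. Their quadrics live
in $\R^d$, where combinatorial symmetries leave no trace. We apply their idea to
the sign vectors of the regions, which live in $\R^n$, and to a quadric that is
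built from the tope graph alone. The part of angles is played by the numbers of
regions in the wedges.

The paper is organized as follows: In Section~\ref{sec:quadrics}, we translate
condition (iv) into an inscribability condition and localize it at
codimension-$2$ flats. In Section~\ref{sec:rank2}, we solve the local equations
and prove the inequality of Theorem~\ref{thm:variance}.
Section~\ref{sec:rank3} treats localizations of rank~$3$. In
Section~\ref{sec:simplicial}, we construct the reflection group and complete the
proofs of Theorems~\ref{thm:main} and~\ref{thm:variance}. We close in
Section~\ref{sec:close} with oriented matroids and an open question.

\section{Topes and quadrics}\label{sec:quadrics}

We follow~\cite{OM} for background on arrangements. For $x\in\R^d$, let
$\sigma(x)\in\{-1,0,+1\}^n$ be the sign vector with entries
$\sigma_i(x)=\sgn\inner{z_i,x}$. The sign vectors without zero entries are the
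\Def{topes}. We identify them with the regions and denote the set of topes by
$\Topes\subseteq\{-1,+1\}^n$. Then
\[
    \delta(\sigma,\sigma') \ = \ \tfrac12\bigl(n-\inner{\sigma,\sigma'}\bigr)\,.
\]
The edges of the tope graph correspond to the sign vectors $\tau=\sigma(y)$ with
exactly one zero entry. If $\tau_j=0$, then the endpoints of $\tau$ are
$\tau\pm e_j$. For a flat $X$, the \Def{localization} $\Arr_X$ consists of the
hyperplanes that contain $X$. We view it as an essential arrangement in
$\R^d/X$.

A \Def{measure} on $\Arr$ is a function $\mu:\Topes\to\R_{>0}$ of total mass $1$
with $\mu(-\sigma)=\mu(\sigma)$ for all $\sigma\in\Topes$. We extend $\mu$
additively to unions of regions and write $\E$ for the expectation with respect
to $\mu$. Our main example is the uniform measure. The reason to allow other
measures is that every region of a localization $\Arr_X$ is a union of regions
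of $\Arr$. Hence $\mu$ induces a measure on $\Arr_X$, which need not be
uniform. The \Def{moment matrix} of $\mu$ is
\[
    Q^\mu \ = \ \sum_{\sigma\in\Topes}\mu(\sigma)\,\sigma\sigma^t
    \ \in \ \R^{n\times n}\,.
\]
For a symmetric matrix $Q\in\R^{n\times n}$, we say that $\Topes$ is
\Def{$Q$-inscribed} if $\sigma^tQ\sigma$ has the same value for all
$\sigma\in\Topes$.

\begin{lem}\label{lem:second_moment}
    The sum $\sum_{\sigma'}\mu(\sigma')\,\delta(\sigma,\sigma')^2$ is
    independent of $\sigma\in\Topes$ if and only if $\Topes$ is
    $Q^\mu$-inscribed.
\end{lem}
\begin{proof}
    Since $\sum_{\sigma'}\mu(\sigma')\sigma'=0$, the sum equals
    \[
        \tfrac14\sum_{\sigma'}\mu(\sigma')
        \bigl(n-\inner{\sigma,\sigma'}\bigr)^2
        \ = \ \tfrac14\bigl(n^2+\sigma^tQ^\mu\sigma\bigr)\,.\qedhere
    \]
\end{proof}

The following is the criterion of Manecke and Sanyal~\cite[Section~4.3]{MS},
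stated for an arbitrary symmetric matrix in place of the Gram matrix of
$z_1,\dots,z_n$. We include a short proof.

\begin{prop}\label{prop:local}
    Let $Q\in\R^{n\times n}$ be symmetric. Then $\Topes$ is $Q$-inscribed if and
    only if
    \begin{equation}\label{eqn:local}
        \sum_{i\,:\,H_i\supset L} Q_{ij}\,\sigma_i(y) \ = \ 0
    \end{equation}
    for every codimension-$2$ flat $L$, every $H_j\supset L$, and every
    $y\in H_j\setminus L$.
\end{prop}
\begin{proof}
    For an edge $\tau$ with $\tau_j=0$ we compute
    \[
        (\tau+e_j)^tQ(\tau+e_j)-(\tau-e_j)^tQ(\tau-e_j) \ = \ 4\,e_j^tQ\tau\,.
    \]
    The tope graph is connected. Hence $\Topes$ is $Q$-inscribed if and only if
    $e_j^tQ\tau=0$ for all $j$ and all edges $\tau$ with $\tau_j=0$.

    Assume that this is the case and let $L$, $H_j$, and $y$ be as stated. Choose
    a point $x\in L$ that lies on no hyperplane outside of $\Arr_L$. The only
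    hyperplane of $\Arr_L$ that contains $y$ is $H_j$. Thus, for small
    $\varepsilon>0$, the sign vectors $\tau^\pm=\sigma(x\pm\varepsilon y)$ are
    edges with $\tau^\pm_j=0$. We have $\tau_i^\pm=\pm\sigma_i(y)$ if
    $H_i\supset L$ and $\tau_i^\pm=\sigma_i(x)$ otherwise. Now
    $e_j^tQ(\tau^+-\tau^-)=0$ is~\eqref{eqn:local}.

    Conversely, let $\tau=\sigma(y)$ be an edge with $\tau_j=0$. Every $H_i$ with
    $i\ne j$ contains exactly one codimension-$2$ flat $L\subset H_j$.
    Summing~\eqref{eqn:local} over these flats gives $e_j^tQ\tau=0$.
\end{proof}

\section{Equiangular measures}\label{sec:rank2}

We call a measure $\mu$ \Def{equiangular} if for every codimension-$2$ flat $L$,
each of the $2m(L)$ wedges at $L$ has measure $1/(2m(L))$. If $\mu$ is the
normalized spherical volume, then this says that the hyperplanes through $L$ are
equally spaced. By a lemma of Ehrenborg, Klivans, and
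Reading~\cite[Lemma~2.5]{EKR}, the reflections in the hyperplanes then preserve
$\Arr$. For other measures, no reflections are available.

Throughout the section, fix a measure $\mu$ and a codimension-$2$ flat $L$ with
$m=m(L)$. We list the wedges at $L$ in cyclic order as $C_k$ for $k\in\Z/2m\Z$,
so that $C_{k+m}=-C_k$. The numbers $a_k=2\mu(C_k)$ satisfy
\[
    a_{k+m} \ = \ a_k \qquad\text{and}\qquad a_k+a_{k+1}+\dots+a_{k+m-1} \ = \ 1\,.
\]
Let $\chi_k$ be the function that is $+1$ on the wedges $C_k,\dots,C_{k+m-1}$
and $-1$ on the others. Up to sign, $\chi_k$ is the coordinate $\sigma_j$ for
the hyperplane $H_j$ that contains the wall between $C_{k-1}$ and $C_k$. For
$1\le t<m$, the functions $\chi_k$ and $\chi_{k+t}$ disagree precisely on
$C_k,\dots,C_{k+t-1}$ and on the opposite wedges. Therefore
\begin{equation}\label{eqn:correlation}
    \E[\chi_k\chi_{k+t}] \ = \ 1-2(a_k+\dots+a_{k+t-1})\,.
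\end{equation}
Up to sign, these are the off-diagonal entries of $Q^\mu$ that belong to $L$.

\subsection{Solving the local equations}

\begin{thm}\label{thm:equiangular}
    The set $\Topes$ is $Q^\mu$-inscribed if and only if $\mu$ is equiangular.
\end{thm}
\begin{proof}
    We evaluate~\eqref{eqn:local} for the hyperplane $H_j$ that belongs to
    $\chi_k$. Replacing $y$ by $-y$ if necessary, we can assume that $y$ lies in
    the wall between $C_{k-1}$ and $C_k$. On both of these wedges we have
    $\chi_{k+t}=-1$ for $t=1,\dots,m-1$. Hence~\eqref{eqn:local} reads
    $\sum_{t=1}^{m-1}\E[\chi_k\chi_{k+t}]=0$. By~\eqref{eqn:correlation}, this
    is the equation
    \begin{equation}\label{eqn:wedges}
        (m-1)\,a_k+(m-2)\,a_{k+1}+\dots+a_{k+m-2} \ = \ \frac{m-1}{2}\,.
    \end{equation}
    Subtracting the equation for $k+1$ from that for $k$ leaves
    \[
        0 \ = \ (m-1)\,a_k-(a_{k+1}+\dots+a_{k+m-1}) \ = \ m\,a_k-1\,.
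    \]
    Conversely, $a_k=\frac1m$ for all $k$ is a solution of~\eqref{eqn:wedges}.
    The claim follows from Proposition~\ref{prop:local}.
\end{proof}

\subsection{An extremal perspective}
The same local data determine the variance of the distance.

\begin{prop}\label{prop:variance}
    Let $\sigma,\sigma'$ be independent topes distributed according to $\mu$.
    The variance of $\delta(\sigma,\sigma')$ is at least
    $\frac1{12}(n^2+2n-2b_2)$, with equality if and only if $\mu$ is
    equiangular.
\end{prop}
\begin{proof}
    Since $\inner{\sigma,\sigma'}$ has mean zero, the variance is
    $\frac14\E\inner{\sigma,\sigma'}^2=\frac14\sum_{i,j}(Q^\mu_{ij})^2$. The
    diagonal contributes $n$ to the last sum, and every pair $i\neq j$ belongs to
    exactly one flat $L$. For fixed $t$, the average
    of~\eqref{eqn:correlation} over $k=0,\dots,m-1$ is $1-\frac{2t}{m}$. By the
    Cauchy--Schwarz inequality, the contribution of $L$ is
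    \[
        \sum_{t=1}^{m-1}\sum_{k=0}^{m-1}\E[\chi_k\chi_{k+t}]^2
        \ \ge \ \sum_{t=1}^{m-1} m\Bigl(1-\frac{2t}{m}\Bigr)^2
        \ = \ \frac{(m-1)(m-2)}{3}\,.
    \]
    Equality for $t=1$ forces all $a_k$ to be equal, and then equality holds for
    all $t$. Finally, $\sum_Lm(L)(m(L)-1)=n(n-1)$ yields
    $\sum_L(m(L)-1)(m(L)-2)=n(n-1)-2b_2$.
\end{proof}

\begin{example}\label{ex:seven}
    The seven planes $x_i=0$ and $x_1\pm x_2\pm x_3=0$ form a simplicial
    arrangement in $\R^3$ with $32$ regions. There are three flats with
    $m(L)=2$, and their wedges contain $8$ regions each. At each of the six flats
    with $m(L)=3$, the wedges contain $6,5,5,6,5,5$ regions. Thus the uniform
    measure is not equiangular. Here $\Var(\Arr)=\frac{89}{32}$, whereas the
    lower bound is $\frac{88}{32}$.
\end{example}

\section{Localizations of rank \texorpdfstring{$3$}{3}}\label{sec:rank3}

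Let $X$ be a flat of codimension $3$. The wedges of $\Arr_X$ are wedges of
$\Arr$, and so an equiangular measure on $\Arr$ induces an equiangular measure
on $\Arr_X$. In this section we therefore consider an essential arrangement
$\Brr$ in $\R^3$ with an equiangular measure $\mu$.

We picture $\Brr$ as an arrangement of great circles on the sphere. The
\Def{multiplicity} $m(v)$ of a vertex $v$ is the number of circles through $v$.
Vertices of multiplicity $2$ and $3$ are called \Def{double} and \Def{triple}. A
vertex $v$ has $2m(v)$ neighbors, which are cyclically ordered. Two of them lie
on the same circle through $v$ if and only if they are $m(v)$ steps apart. In
this case we call them \Def{opposite} at $v$.

The classical proof of Girard's area formula is an inclusion--exclusion, and it
applies to $\mu$.

\begin{lem}\label{lem:girard}
    Every region of $\Brr$ is a triangle, and its vertices $v_1,v_2,v_3$ satisfy
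    \begin{equation}\label{eqn:spherical}
        \frac1{m(v_1)}+\frac1{m(v_2)}+\frac1{m(v_3)} \ > \ 1\,.
    \end{equation}
\end{lem}
\begin{proof}
    Let $R$ be a region with $k\geq3$ walls. Let $D_1,\dots,D_k$ be the
    corresponding open halfspaces that contain $R$, in cyclic order, and let
    $v_i$ be the vertex between the walls $i$ and $i+1$. The inner normals of the
    walls span the rays of a pointed $3$-dimensional cone, in this order. Hence,
    for a point $x$ on no circle, the set $I(x)=\{i:x\in D_i\}$ is a cyclic
    interval. It follows that
    \[
        \#\{i: i,i+1\in I(x)\}-\#I(x)+1
    \]
    is $1$ if $x\in R\cup(-R)$ and $0$ otherwise. Now $\mu(D_i)=\frac12$, and
    $D_i\cap D_{i+1}$ is a wedge at $v_i$. Taking expectations gives
    \[
        0 \ < \ 2\mu(R) \ = \ \sum_{i=1}^k\frac1{2m(v_i)}-\frac k2+1\,.
    \]
    The right-hand side is at most $1-\frac k4$. Thus $k=3$,
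    and~\eqref{eqn:spherical} follows.
\end{proof}

The possible triples of multiplicities are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, and
$(2,3,5)$. We next show that different triples cannot be mixed.
Panov~\cite{Panov} meets these triangles in his classification of real line
arrangements with the Hirzebruch property, where a flat metric is available to
compare them. Our argument uses only that two circles meet in a single pair of
antipodal points.

\begin{lem}\label{lem:adjacent}
    If two triangles of $\Brr$ share an edge, then their remaining vertices $x$
    and $y$ have the same multiplicity.
\end{lem}
\begin{proof}
    Suppose first that some edge $uv$ joins two double vertices. Let $uvp$ and
    $uvp'$ be the adjacent triangles. Then $p$ and $p'$ are opposite both at $u$
    and at $v$. They lie on two common circles, and hence $p'=-p$. The edges $pu$
    and $up'$ form a half circle with $u$ as its only interior vertex. Every
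    circle that avoids $p$ crosses this half circle, necessarily at $u$. So all
    circles but the one through $uv$ contain $\pm p$, and all vertices other than
    $\pm p$ are double. In this arrangement either $\{x,y\}=\{p,-p\}$ or both $x$
    and $y$ are double.

    From now on, no edge joins two double vertices. By~\eqref{eqn:spherical},
    every triangle has exactly one double vertex and at least one triple vertex.
    Assume that $m(x)>m(y)$. If $y$ were double, then the common edge would have
    no double vertex and $x$ would be double too. Thus $m(x)\in\{4,5\}$ and
    $m(y)\in\{3,4\}$.

    The neighbors of $x$ are alternately double and triple. We list them in
    cyclic order as
    \[
        \dots,\ v_0,\ u_0,\ v_1,\ u_1,\ v_2,\ \dots
    \]
    where the $v_i$ are double, the $u_i$ are triple, and $v_1u_1$ is the common
    edge. Let $y_i$ be opposite to $x$ at $v_i$, so that $y=y_1$. In cyclic
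    order, the neighbors of $v_i$ and of $u_i$ are
    \[
        v_i:\quad x,\ u_{i-1},\ y_i,\ u_i
        \qquad\qquad\text{and}\qquad\qquad
        u_i:\quad x,\ v_i,\ y_i,\ w_i,\ y_{i+1},\ v_{i+1}
    \]
    for some vertex $w_i$. Since $y_i$ is adjacent to $v_i$, it is not double.
    Hence the double vertex of the triangle $u_iy_iw_i$ is $w_i$, and $y_i$ and
    $y_{i+1}$ are opposite at $w_i$.

    Let $S$ be the circle through the edge $v_1u_1$. By the lists above, it
    passes through
    \[
        y_0,\ u_0,\ v_1,\ u_1,\ y_2\,.
    \]
    It contains neither $\pm x$ nor $y_1$, because it bounds the triangles
    $v_1u_1x$ and $v_1u_1y_1$. Let $S'$ be the circle through $y_0,w_0,y_1$. Then
    $S'\ne S$ and thus $S\cap S'=\{\pm y_0\}$.

    The vertices $w_0,u_0,v_1,u_1,w_1$ are consecutive neighbors of $y_1$. If
    $m(y)=3$, then $u_1$ is opposite to $w_0$ at $y_1$, and $S'$ contains
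    $p=u_1$. If $m(y)=4$, then $w_1$ is opposite to $w_0$ at $y_1$, and $S'$
    continues through $w_1$ to $p=y_2$. In both cases $p\in S\cap S'$, that is,
    $p=\pm y_0$.

    Now $y_0$ lies on the circle through $x$ and $v_0$. The point $p$ lies on the
    circle through $x$ and the neighbor of $x$ that comes $m(y)$ steps after
    $v_0$, which is $u_1$ or $v_2$, respectively. Both circles contain the four
    points $\pm x,\pm y_0$, and so they coincide. This means that $m(x)$ divides
    $m(y)$, which contradicts $m(x)>m(y)$.
\end{proof}

\section{Simplicial arrangements and reflection groups}\label{sec:simplicial}

An arrangement is \Def{simplicial} if each of its regions has exactly $d$ walls.
The next result implies the hard direction of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:reflection}
    A simplicial arrangement that admits an equiangular measure is of reflection
    type.
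\end{thm}

The proof combines Lemma~\ref{lem:adjacent} with the standard recognition of
Coxeter complexes; for the labeling used in it, compare~\cite{Joswig}. We need
that the $2$-skeleton of the zonotope $Z$ is simply connected. The $2$-faces of
$Z$ correspond to the codimension-$2$ cones of the fan of $\Arr$, and so this
says the following.

\begin{enumerate}[(H)]
    \item Every closed walk in the tope graph can be reduced to a trivial walk
        by inserting and deleting backtracks and cycles of regions around
        codimension-$2$ cones.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
    Fix a region $R_0$ and label its rays by $1,\dots,d$. Adjacent regions have
    $d-1$ rays in common. We pass a labeling across a wall by keeping the labels
    of the common rays and giving the remaining label to the new ray. Around a
    codimension-$2$ cone $F$ there is an even number of regions, and the rays
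    outside of $F$ receive the two labels not used on $F$ in alternation. The
    labeling therefore returns unchanged. By (H), every region obtains a
    well-defined labeling of its rays.

    Let $R\cdot s_i$ be the region adjacent to $R$ across the wall that omits the
    ray~$i$. For $i\neq j$, let $m_{ij}(R)=m(L)$, where $L$ is spanned by the
    rays of $R$ other than $i$ and $j$. Applying $s_i$ and $s_j$ in turn leads
    through the $2m_{ij}(R)$ regions around this face of $R$. We claim that
    \[
        m_{ij}(R\cdot s_k) \ = \ m_{ij}(R) \qquad\text{for all }k\,.
    \]
    This is clear for $k\in\{i,j\}$. Otherwise, let $X$ be the flat spanned by
    the rays of $R$ other than $i,j,k$. The regions $R$ and $R\cdot s_k$
    determine two triangles of $\Arr_X$ with a common edge. Their remaining
    vertices have the multiplicities $m_{ij}(R)$ and $m_{ij}(R\cdot s_k)$. Since
    $\Arr_X$ carries an equiangular measure, the claim follows from
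    Lemma~\ref{lem:adjacent}.

    As the tope graph is connected, $m_{ij}=m_{ij}(R)$ is independent of $R$.
    Consequently, the Coxeter group
    \[
        W \ = \ \bigl\langle\, s_1,\dots,s_d \ : \ s_i^2=(s_is_j)^{m_{ij}}=1
        \,\bigr\rangle
    \]
    acts transitively on the regions from the right. A word that fixes $R_0$
    describes a closed walk. Each of the moves in (H) inserts or deletes a
    defining relator of $W$, and so the word is trivial in $W$. Thus
    $w\mapsto R_0\cdot w$ is a bijection from $W$ to the regions. In particular,
    $W$ is finite.

    Let $F$ be a face of $R_0\cdot w$ and let $J$ be the set of labels that do
    not occur on $F$. The regions that contain $F$ correspond to the regions of
    the localization at the span of $F$. Hence they are connected through walls
    that contain $F$, and they form the set $R_0\cdot wW_J$, where
    $W_J=\langle s_j:j\in J\rangle$. Since $F$ is the intersection of these
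    regions, the face poset of the fan is isomorphic to the poset of cosets
    $wW_J$ under reverse inclusion. A finite Coxeter group is a finite reflection
    group, and this poset of cosets is the face poset of its reflection
    arrangement~\cite[Sections~6.4 and~1.15]{Humphreys}.
\end{proof}

The last ingredient is the following theorem of Shannon.

\begin{thm}[{\cite{Shannon}}]\label{thm:shannon}
    Every essential arrangement in $\R^d$ has a region with exactly $d$ walls.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    (i)$\implies$(ii): A finite reflection group acts transitively on the regions
    of its arrangement, and isomorphic fans have isomorphic tope graphs.

    (ii)$\implies$(iii): Automorphisms of the tope graph preserve $\delta$.

    (iii)$\implies$(iv): The two quantities are $P_R'(0)$ and
    $P_R''(1)+P_R'(1)$.

    (iv)$\implies$(v): By Theorem~\ref{thm:shannon}, some region has $d$ walls,
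    and hence all regions do. Let $\mu$ be the uniform measure. Then $\Topes$ is
    $Q^\mu$-inscribed by Lemma~\ref{lem:second_moment}, and $\mu$ is equiangular
    by Theorem~\ref{thm:equiangular}.

    (v)$\implies$(i): Apply Theorem~\ref{thm:reflection} to the uniform measure.
\end{proof}

Corollary~\ref{cor:zonotopes} follows, because the normal fan of a zonotope is
the fan of an arrangement and the normal fan of a permutahedron of $W$ is the fan
of the reflection arrangement of $W$.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
    By Proposition~\ref{prop:variance}, the inequality holds and it is tight
    precisely if the uniform measure is equiangular. If $\Arr$ is of reflection
    type, then this is the case by Theorem~\ref{thm:main}. Conversely, assume
    that equality holds. If $\Arr$ has rank $3$, then it is simplicial by
    Lemma~\ref{lem:girard}. If $\Arr$ is simplicial, then it is of reflection
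    type by Theorem~\ref{thm:reflection}.
\end{proof}

\begin{rem}
    The \emph{weighting} of the tope graph in the sense of magnitude theory is
    the solution $\omega$ of $\sum_{R'}q^{\delta(R,R')}\omega(R')=1$ for all $R$.
    Koizumi and Liu~\cite{KoizumiLiu} use the transitive group action to compute
    the magnitude of reflection arrangements. The weighting is constant if and
    only if (iii) holds. By Theorem~\ref{thm:main}, this happens for no other
    combinatorial type of arrangement.
\end{rem}

\section{Oriented matroids and non-simplicial arrangements}\label{sec:close}

\subsection{Oriented matroids}
For a simple oriented matroid of rank $d$, the covectors take the place of the
sign vectors $\sigma(x)$, and the face lattice takes the place of the fan.
Conditions (i)--(v) keep their meaning. All facts used below can be found
in~\cite[Chapters~3--6]{OM}.

\begin{proof}[Proof of Theorem~\ref{thm:OM}]
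    We go through the proof of Theorem~\ref{thm:main}. The tope graph is
    connected, its metric is the Hamming distance, and $\Topes=-\Topes$. This
    gives Lemma~\ref{lem:second_moment}. In Proposition~\ref{prop:local}, we
    replace $x$ by a covector $X$ whose zero set is the given rank-$2$ flat, $y$
    by a covector $Y$ with $Y_j=0$ that does not vanish on the whole flat, and
    $\sigma(x\pm\varepsilon y)$ by the compositions $X\circ(\pm Y)$. Oriented
    matroids of rank $2$ are realizable, so Section~\ref{sec:rank2} needs no
    change.

    The hypothesis replaces Theorem~\ref{thm:shannon}: a tope is simplicial if
    and only if it has $d$ walls, and so (iv) makes all topes simplicial. Then
    all localizations are simplicial as well. Thus Lemma~\ref{lem:girard} is only
    needed for $k=3$, where every subset of the walls is a cyclic interval. A
    localization of rank $3$ is represented by a centrally symmetric arrangement
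    of pseudocircles, any two of which cross in exactly one antipodal pair of
    points. Nothing else is used in Lemma~\ref{lem:adjacent}. Finally, the face
    lattice is that of a regular cell decomposition of a PL sphere of dimension
    $d-1$. For $d\ge3$ the dual decomposition is simply connected, which gives
    (H), and for $d\le2$ property (H) is trivial. So
    Theorem~\ref{thm:reflection} holds too. The last claim follows because the
    face lattice determines a simple oriented matroid up to reorientation and
    relabeling.
\end{proof}

We do not know whether the hypothesis in Theorem~\ref{thm:OM} can be removed. Any
further oriented matroid with a vertex-transitive tope graph would have no
simplicial tope at all. The theorem does not extend to arbitrary partial cubes:
the Desargues graph in Marc's list~\cite{MarcCubic} is vertex-transitive and is
not the tope graph of a reflection arrangement.

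\subsection{Non-simplicial arrangements}
By Lemma~\ref{lem:girard}, an equiangular measure forces all localizations of
rank $3$ to be simplicial. In higher rank, this does not suffice.

\begin{example}
    Let $z_1,\dots,z_5$ span $\R^4$ and satisfy $z_1+\dots+z_5=0$. The topes are
    all sign vectors but the two constant ones, and $m(L)=2$ for all $L$. Give
    mass $\frac1{20}$ to each of the $10$ topes with $\sum_i\sigma_i=\pm3$ and
    mass $\frac1{40}$ to each of the $20$ topes with $\sum_i\sigma_i=\pm1$. Then
    $\E(\sum_i\sigma_i)^2=5$, and by symmetry $Q^\mu$ is the identity matrix.
    Hence $\mu$ is equiangular, although the latter $20$ regions are cones over
    triangular prisms.
\end{example}

The measure in this example is not uniform. This leaves the following question.

\begin{quest}
    Is there a non-simplicial arrangement of rank $d\ge4$ that attains the bound
    in Theorem~\ref{thm:variance}?
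\end{quest}

\end{document}
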